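# Relaxation and revivals of a Tonks-Girardeau gas released onto a ring: sharp results at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ impenetrable bosons released from a trap onto a ring of length $L$. Relaxation to a generalized Gibbs ensemble (GGE) was known for $L\ll t\ll L^2$. We determine the local state at every time. For a harmonic trap, its trace distance from the GGE, averaged over position, is bounded above and below by constant multiples of $R(t)^{-3/2}$, where $R(t)$ is the length of the shortest vector of an explicit planar lattice. The known $t^{-3/2}$ decay therefore ends at $t\sim L^{3/2}$, and the distance never falls below order $N^{-3/4}$. For any single-well trap we obtain a necessary and sufficient arithmetic condition on the time for convergence to the GGE. We also find the extensive part of the entanglement entropies of a macroscopic arc. It is a continuous function of $t/L^2$ and vanishes for $L\ll t\ll L^2$, where a nonzero plateau had been predicted.

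## 1. Introduction

Experiments with ultracold atoms can follow a nearly isolated one-dimensional gas for long times [1]. They raise two questions: whether local observables become stationary, and how entanglement builds up. For an integrable Hamiltonian the stationary state is expected to be a GGE [2].

A clean test with an inhomogeneous initial state is the release of a trapped Bose gas onto a ring, proposed by Caux and Konik [3]. Collura, Sotiriadis and Calabrese solved this problem for impenetrable bosons in a harmonic trap [4, 5]. They found that the reduced density matrix of a finite interval tends to the GGE for $L\ll t\ll L^2$, with corrections of order $t^{-3/2}$. In the same window they predicted an extensive, constant entanglement entropy for a macroscopic arc.

Much has been learned since. Generalized hydrodynamics [6] describes times of order $L$. Ares, Scopa and Wald [7] used its quantized version to follow the entanglement of a hard-core gas through several reflections in a box, and observed its breakdown for $t\gg L$. For free lattice fermions there are rigorous upper bounds on the distance from equilibrium, valid up to times of order $L$ [8] or at typical but unspecified times [9]. Their time-averaged entanglement has been computed as a truncated series [12]. One-particle revivals at times of order $L^2$ are the Talbot effect [10], whose many-fermion version was studied in [11]. To our knowledge, no earlier work determines the distance from the GGE at an arbitrary prescribed time, or the entanglement at times of order $L^2$.

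We solve both problems here. Let $a<1$ be the fraction of the ring covered by the initial cloud and $v$ its largest velocity. Set $\tau=2\pi t/L^2$ and

$$
R(t)=\min_{(j,h)\in\mathbb Z^2\setminus\{0\}}\sqrt{(\pi aj)^2+v^2L^2(h-j\tau)^2}. \tag{1}
$$

For a fixed interval $I$, let $D(x,t)=\frac12\|\rho_{I+x}(t)-\rho_I^{\rm GGE}\|_1$, and let an overline denote the average over the position $x$. Our main result is that, for the harmonic trap, all large $N$ and **all real $t$**,

$$
c\,R(t)^{-3/2}\le\overline{D}\le\big(\,\overline{D^2}\,\big)^{1/2}\le C\,R(t)^{-3/2}, \tag{2}
$$

$$
\sup_xD(x,t)\le C\big(R(t)^{-3/2}+N^{-2/3}\big). \tag{3}
$$

The positive constants $c,C$ do not depend on $N$ or $t$. Hence the GGE is reached along a sequence of times $t_N$ if and only if $R(t_N)\to\infty$, that is,

$$
L\,|j\tau|_{\mathbb T}\to\infty\quad\text{for every fixed integer }j\ge1, \tag{4}
$$

where $|\cdot|_{\mathbb T}$ is the distance to the nearest integer. The window $L\ll t\ll L^2$ is a special case of (4).

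The proof turns the sum over replicas of [5] into a lattice-point problem. The link between quadratic phases and planar lattices is familiar from theta sums [13]. The smoothing used for (3) is Landau's method for the Gauss circle problem [14].

Section 2 defines the quench, and Sec. 3 writes the two-point function as a lattice sum. Section 4 proves (2) and (3) and identifies the local state when (4) fails. Section 5 extends the criterion (4) to arbitrary single-well traps. Section 6 treats the entanglement entropies, and Sec. 7 summarizes.

## 2. The model and quench protocol

We set $\hbar$ and the mass to one. In the sector $x_1<\dots<x_N<x_1+L$, the wave function of impenetrable bosons equals that of free fermions with boundary phase $\theta=(-1)^{N-1}$ [15]. The allowed momenta are $k_m=2\pi m/L$ with $m\in\mathbb Z+(N-1)/2$. We write $\kappa_j=2\pi j/L$ for integer $j$.

### 2.1 The initial state

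For a trap of frequency $\omega$ define

$$
n=\frac NL,\qquad \ell=\sqrt{2N/\omega},\qquad v=\sqrt{2\omega N},\qquad a=\frac{2\ell}L=\frac{4n}v. \tag{5}
$$

As in [3, 5], we let $N\to\infty$ at fixed $n$ and $v$, with $a<1$. Constants in Secs. 2–4 depend only on $n$, $v$ and $|I|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to such constants.

Let $\chi_i(x,t)$ be the $i$-th oscillator eigenfunction, evolved freely on the line. Put

$$
\phi_i(x,t)=\sum_{p\in\mathbb Z}\theta^p\chi_i(x+pL,t),\qquad K_t^{(M)}=\sum_{i=0}^{M-1}|\phi_i(t)\rangle\langle\phi_i(t)|. \tag{6}
$$

The state of the gas is the normalized Slater determinant of $\phi_0,\dots,\phi_{N-1}$. This is the state evolved in [5], with the boundary phase for even $N$ included. Let $\Pi_t$ be the projector onto these orbitals.

At $t=0$, for $i<N$ and $|x|\ge(\ell+L/2)/2$, the eigenvalue equation gives $\chi_i''/\chi_i\ge c$. The norm of $\chi_i$ on $|x|\ge|p|L/2$ is therefore $O(e^{-c|p|N})$ for $p\ne0$. So the Gram matrix $\mathcal G$ of the orbitals is exponentially close to the identity, and at all times

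$$
\|\Pi_t-K_t^{(N)}\|_1=\|\mathcal G-1\|_1\lesssim e^{-cN}. \tag{7}
$$

### 2.2 Distance from the GGE

The GGE has occupation $u(k)$ and two-point function $C_{\rm GGE}$ given by [5]

$$
u(k)=a\sqrt{(1-k^2/v^2)_+},\qquad C_{\rm GGE}(y_1,y_2)=nf(v|y_1-y_2|),\qquad f(r)=\frac{2J_1(r)}r. \tag{8}
$$

If the ring is cut at the left end of an interval, the Bose-Fermi map factorizes between the interval and its complement. Bosonic trace distances and entropies therefore equal fermionic ones.

Take $I$ centered at the origin. Let $C_x$ be the operator on $L^2(I)$ with kernel $\Pi_t(x+y_1,x+y_2)$, and put $\Delta_x=C_x-C_{\rm GGE}$. For every normalized $g\in L^2(I)$,

$$
|\langle g,\Delta_xg\rangle|\le D(x,t)\le\|\Delta_x\|_1. \tag{9}
$$

The first inequality holds because the occupation of the mode $g$ is a projector. The second is the bound $\|\rho-\rho'\|_1\le\frac12\|\Gamma-\Gamma'\|_1$ for Gaussian states with Majorana covariances $\Gamma,\Gamma'$ [16, Theorem 1]. For number-conserving states, $\|\Gamma-\Gamma'\|_1$ is four times the trace norm of the difference of the two-point functions. The bound extends to trace-class two-point functions by finite-rank approximation.

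Finally, $(1-\partial^2)^{-1/2}$ with Neumann conditions is Hilbert-Schmidt on $L^2(I)$. Any kernel $\Delta$ on $I\times I$ therefore satisfies

$$
\|\Delta\|_1^2\lesssim\iint_{I\times I}\big(|\Delta|^2+|\partial_{y_1}\Delta|^2\big)\,dy_1dy_2. \tag{10}
$$

## 3. The two-point fermionic correlation function

### 3.1 An exact lattice sum

In terms of Laguerre polynomials, define

$$
F_M^\beta(r)=N^{-\beta}e^{-z/2}L^{(\beta)}_{M-1}(z),\qquad z=\frac{r^2}{4N}. \tag{11}
$$

The oscillator matrix element $\langle\chi_i|e^{i(y\hat p-\kappa\hat x)}|\chi_i\rangle$ equals $e^{-z/2}L_i(z)$ with $r=|(\ell\kappa,vy)|$ [17]. We also have $\sum_{i<M}L_i^{(\beta)}=L_{M-1}^{(\beta+1)}$, and free evolution replaces $\hat x$ by $\hat x+t\hat p$. Hence

$$
\int dX\,e^{-i\kappa X}\sum_{i<M}\chi_i(X+\tfrac y2,t)\,\chi_i^*(X-\tfrac y2,t)=NF_M^1\big(|(\ell\kappa,v(y-\kappa t))|\big).
$$

The ring kernel is a double sum over replicas $p,p'$. For $h=p-p'$, the separation of the two points is $y+hL$ and their midpoint is $X+hL/2+p'L$. Poisson summation over $p'$ gives

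$$
K_t^{(M)}(X+\tfrac y2,X-\tfrac y2)=n\sum_{j,h\in\mathbb Z}\theta^h(-1)^{jh}e^{i\kappa_jX}F_M^1\big(|w_{jh}+(0,vy)|\big), \tag{12}
$$

$$
w_{jh}=\big(\pi aj,\;vL(h-j\tau)\big). \tag{13}
$$

The $w_{jh}$ form a lattice whose shortest nonzero vector has length $R(t)$.

We need three properties of $F$, derived in the Appendix for $|M-N|\le N^{1/3}$. First, on bounded intervals of $r$, and also for the first derivative,

$$
F_M^1(r)-f(r)=O\big((1+|M-N|)/N\big). \tag{14}
$$

Second, for $1\le r\lesssim\sqrt N$,

$$
F_N^1(r)=\sqrt{8/\pi}\;r^{-3/2}\Big[\cos\big(r-\tfrac{3\pi}4\big)+O(r^{-1})+O(N^{-1/2})\Big]. \tag{15}
$$

Third, for $\beta=1,2$ and $|r'-r|\le v|I|$,

$$
\Big(1+\frac rN\Big)|F_M^\beta(r')|+|\partial F_M^\beta(r')|\lesssim G_\beta(r):=
\begin{cases}(1+r)^{-\beta-1/2}+N^{-\beta-1/3},&r\le6N,\\ e^{-cr},&r>6N.\end{cases} \tag{16}
$$

Put $X=x+(y_1+y_2)/2$ and $y=y_1-y_2$ in (12). Since $|\kappa_j|\lesssim|w_{jh}|/N$, the term labelled by $w$ and its $y_1$-derivative are $O(G_1(|w|))$ on $I\times I$. The term $w=0$ gives $C_{\rm GGE}$, up to the error (14).

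### 3.2 The geometry of the lattice

Since $vL=4N/a$, a unit cell has area $4\pi N$. Hermite's bound on the shortest vector gives

$$
\pi a\le R\le\big(8\pi N/\sqrt3\big)^{1/2}. \tag{17}
$$

For large $N$, a shortest vector is therefore $w_{qp}$ with $q\ge1$ and $\gcd(p,q)=1$.

The lattice lies on lines parallel to $w_{qp}$, a distance $4\pi N/R$ apart. For $r\ge R$,

$$
\#\{w:|w|\le r\}\le\Big(1+\frac{2r}R\Big)\Big(1+\frac{rR}{2\pi N}\Big)\lesssim\frac rR+\frac{r^2}N. \tag{18}
$$

In particular, only $O(N)$ points have $|w|\le6N$. The remaining points contribute $O(e^{-cN})$ to (12), and we omit them below. Summing (18) over dyadic shells and using $R^2\lesssim N$, we get for $r\ge R$

$$
\sum_{w\ne0}|w|^{-3}\lesssim R^{-3},\qquad
\sum_{0<|w|\le r}|w|^{-3/2}\lesssim R^{-3/2}+\frac{r^{1/2}}N,\qquad
\sum_{|w|>r}|w|^{-5/2}\lesssim\frac{r^{-3/2}}R+\frac{r^{-1/2}}N. \tag{19}
$$

## 4. The reduced density matrix and the GGE

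### 4.1 The upper bound

Apply (9) and (10), average over $x$, and use Parseval's identity in (12). For each $j$, at most three values of $h$ have $|w_{jh}|\le6N$, because $vL>4N$. By (7), (14), (16) and (19),

$$
\overline{D^2}\lesssim N^{-2}+\sum_{0<|w|\le6N}G_1(|w|)^2\lesssim N^{-2}+R^{-3}+N\cdot N^{-8/3}.
$$

Since $R^{-3}\gtrsim N^{-3/2}$, this proves the upper bound in (2).

### 4.2 The lower bound

Let $g$ be the normalized indicator of $[-\eta,\eta]\subset I$, and put

$$
b_j=\frac1L\int_0^Ldx\,e^{-i\kappa_jx}\langle g,\Delta_xg\rangle .
$$

By (9), $|b_j|\le\overline D$ for every $j$.

Take $j=mq$ with $m\ge1$ fixed. In (12), the terms with $h\ne mp$ have $|w_{jh}|\ge vL-mR\ge3N$. Together they contribute $O(N^{-4/3})=o(R^{-3/2})$. In the term $h=mp$, the argument of $F_N^1$ differs from $mR$ by at most $2v\eta$, and $\kappa_j=O(N^{-1/2})$. Equation (15) then gives

$$
b_{mq}=\pm2n\eta\sqrt{8/\pi}\,(mR)^{-3/2}\Big[\cos\big(mR-\tfrac{3\pi}4\big)+O(\eta)+O(1/m)+o(1)\Big]. \tag{20}
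$$

The constants in the $O$ terms depend only on $a$ and $v$. The $o(1)$ is uniform in $t$.

The cosine cannot be small for both $m$ and $2m$. If $mR-3\pi/4$ is within $\pi/12$ of $\pi/2$ modulo $\pi$, then $2mR-3\pi/4$ is within $\pi/6$ of $-\pi/4$ modulo $2\pi$. One of the two cosines thus has modulus at least $\sin(\pi/12)>1/4$.

Fix $\eta$ small and $m_0$ large, so that the errors in the bracket sum to less than $1/8$ for $m=m_0,2m_0$ and large $N$. One of these two choices gives $\overline D\gtrsim R^{-3/2}$. This completes the proof of (2).

### 4.3 The bound uniform in position

Let $W=\lfloor N^{1/3}\rfloor$. Define $K^+$ as the average of $K_t^{(M)}$ over $N<M\le N+W$, and $K^-$ as the average over $N-W<M\le N$. By (6),

$$
K^-\le K_t^{(N)}\le K^+ .
$$

The kernels of $K^\pm$ have the form (12), with $F_M^1$ replaced by its average. The Laguerre summation formula identifies these averages as

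$$
\frac NW\big(F^2_{N+W}-F^2_N\big)\qquad\text{and}\qquad\frac NW\big(F^2_N-F^2_{N-W}\big).
$$

Each term is therefore bounded both by $G_1$ and by $(N/W)G_2$. Use the first bound for $|w|\le N/W$ and the second beyond. By (19), the terms with $w\ne0$ add up to at most a constant times

$$
R^{-3/2}+\frac{(N/W)^{1/2}}N+\frac{(N/W)^{-1/2}}R+\frac NW\,N^{-7/3}N\;\lesssim\;R^{-3/2}+N^{-2/3}.
$$

The term $w=0$ differs from $C_{\rm GGE}$ by $O(W/N)$. Restricting all operators to $I+x$ and using (10), we get $\|K^\pm-C_{\rm GGE}\|_1\lesssim R^{-3/2}+N^{-2/3}$. Positivity gives

$$
\|K^+-K_t^{(N)}\|_1\le\operatorname{tr}(K^+-K^-)\le\|K^+-C_{\rm GGE}\|_1+\|K^--C_{\rm GGE}\|_1 .
$$

The triangle inequality, (7) and (9) now prove (3).

### 4.4 The approach to the GGE

Two nonparallel lattice vectors satisfy $|w||w'|\ge4\pi N$. Any primitive vector of length at most $\sqrt{4\pi N}$ is therefore shortest. Applying this to $w_{10}$ gives

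$$
R(t)=\sqrt{(\pi a)^2+(2\pi vt/L)^2}\qquad\text{for }0\le t\le t_*\simeq\frac Lv\sqrt{N/\pi}. \tag{21}
$$

So $\overline D\asymp(1+t/L)^{-3/2}$ up to $t_*\propto L^{3/2}$. This proves the exponent found in [5] and extends it to the whole reduced density matrix. By (17), however, $\overline D\gtrsim N^{-3/4}$ at every time. The power law must therefore fail for $t\gg L^{3/2}$, well inside the window $L\ll t\ll L^2$.

Later times depend on the arithmetic of $\tau$:

- At $\tau=p/q$ we have $R\le\pi aq$, so $\overline D\gtrsim q^{-3/2}$.
- Every fixed irrational $\tau$ satisfies (4).
- If $\inf_{j\ge1} j|j\tau|_{\mathbb T}>0$, as for the golden mean, then $R\asymp\sqrt N$ and $\overline D\asymp N^{-3/4}$.

We can also measure how often the gas leaves equilibrium. For $r\le\sqrt{4\pi N}$, the set $\{\tau:R<r\}$ is a disjoint union of intervals around reduced fractions $p/q$. Let $\varphi$ be Euler's function, and recall that $\varphi(q)/q$ has mean $6/\pi^2$. For large $r$, the measure of this set in one period is

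$$
\sum_{q<r/\pi a}\varphi(q)\,\frac{2\sqrt{r^2-\pi^2a^2q^2}}{q\,vL}\simeq\frac{3r^2}{4\pi^2N}. \tag{22}
$$

By (2), the fraction of time with $\overline D>\epsilon$ is $\asymp\epsilon^{-4/3}/N$ for $CN^{-3/4}\le\epsilon\le c$.

### 4.5 Fractional revivals

We now identify the local state at all times, including those for which (4) fails. Let $w_{qp}$ be a shortest vector. Put $t'=t-(p/q)L^2/2\pi$, and define $\delta\in\{0,\frac12\}$ by $e^{2\pi i\delta}=\theta^p(-1)^{pq}$. Let $\Omega$ be the ellipse $(2\xi/a)^2+(k/v)^2\le1$, and set

$$
\nu_{x,t}(k)=\frac1q\sum_{s\in\mathbb Z}\mathbf 1_\Omega\Big(\frac{x-kt'}L-\frac{s+\delta}q,\;k\Big). \tag{23}
$$

This takes values in $\{0,1/q,\dots,1\}$. It describes $q$ equally spaced copies of the initial cloud, each of weight $1/q$, moving classically for a time $t'$. If $\rho_I[\nu]$ is the translation-invariant Gaussian state with occupation $\nu$, restricted to $I$, then

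$$
\lim_{N\to\infty}\;\sup_{x,t}\big\|\rho_{I+x}(t)-\rho_I[\nu_{x,t}]\big\|_1=0. \tag{24}
$$

To prove this, apply Poisson summation to (23). The Fourier transform of a disc gives

$$
\int\frac{dk}{2\pi}\,\nu_{x,t}(k)e^{iky}=n\sum_{m\in\mathbb Z}e^{2\pi i\delta m}e^{i\kappa_{mq}x}f\big(|mw_{qp}+(0,vy)|\big). \tag{25}
$$

Compare (25) with (12), estimating both the kernels and their $y_1$-derivatives.

- Vectors off the line $\mathbb Zw_{qp}$ have length $\gtrsim\sqrt N$, and $O(r^2/N)$ of them lie within radius $r$. By (16), they contribute $O(N^{-1/3})$.
- Vectors on the line with $|w|>r_0$ contribute $O(r_0^{-1/2}+N^{-1/3})$ to either sum.
- At most $1+2r_0/\pi a$ terms remain. They agree as $N\to\infty$, uniformly in $x$ and $t$, by (14) and $\kappa_{mq}=O(r_0/N)$.

Letting $N\to\infty$ and then $r_0\to\infty$, and using (10) and the Gaussian bound in (9), proves (24).

## 5. Release from an arbitrary trap

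Consider now a potential $\mathcal U(x/L)$. We assume that $\mathcal U(\xi)$ is continuous, strictly decreasing for $\xi<0$, strictly increasing for $\xi>0$, and tends to infinity as $|\xi|\to\infty$. Choose $\mu$ so that

$$
\Omega=\{(\xi,k):k^2/2+\mathcal U(\xi)\le\mu\}
$$

has area $2\pi n$, and assume $\mathcal U(\pm\frac12)>\mu$. The slice $\Omega_k$ at momentum $k$ is an interval whose length $u(k)<1$ is continuous in $k$. The GGE has occupation $u(k)$. The initial state is built as in (6) from the $N$ lowest orbitals of the trap.

We will show that **$\overline D\to0$ if and only if (4) holds.**

### 5.1 An approximation uniform in time

The Wigner function of the ground state on the line, in the variables $(x/L,k)$, converges to $\mathbf 1_\Omega$. This holds against test functions that are bounded together with their $\partial_\xi$, $\partial_k$ and $\partial_\xi\partial_k$ derivatives [18, Theorem 1.2, without interaction]. By Weyl's law the highest occupied level tends to $\mu$. The tail estimate of Sec. 2.1 then applies, so overlaps between different replicas are exponentially small.

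Let $E=e^{2\pi i\hat x/L}$. It follows that

$$
\frac1L\operatorname{tr}\big[\Pi_0E^j\,\zeta(\hat p)\big]\to\iint_\Omega\frac{d\xi\,dk}{2\pi}\,e^{2\pi ij\xi}\zeta(k) \tag{26}
$$

for $\zeta(k)=e^{iky}$. The same limit holds when $\zeta$ is the indicator of an interval. To see this, apply Lévy's continuity theorem to the momentum distributions of the positive operators $(1+\lambda E^{-j})\Pi_0(1+\lambda^*E^j)$, with $\lambda^4=1$, and polarize.

Fix $\epsilon>0$. Partition the momentum range of $\Omega$ into finitely many intervals $J_i$, and choose trigonometric polynomials $0\le Y_i\le1$ such that

$$
\sum_i\int_{J_i}\frac{dk}{2\pi}\int_{-1/2}^{1/2}d\xi\,|Y_i(\xi)-\mathbf 1_{\Omega_k}(\xi)|^2\le\epsilon .
$$

Fejér means of the slices, on a fine enough partition, have this property. We write $Y_i(E)$ for the polynomial evaluated at $e^{2\pi i\xi}=E$.

Put $B_i=\mathbf 1_{J_i}(\hat p)$ and $\Pi_0'=\sum_iB_iY_i(E)B_i$, so that $0\le\Pi_0'\le1$. The commutator $[B_i,E]$ has rank at most two. Expanding the square and using (26) therefore gives $\|\Pi_0-\Pi_0'\|_2^2\le(\epsilon+o(1))L$.

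The evolution multiplies the momentum state $|m\rangle$ by $e^{-i\pi\tau m^2}$. It commutes with $B_i$ and preserves the Hilbert-Schmidt norm. Hence, **uniformly in $t$**,

$$
\|\Pi_t-\Pi_t'\|_2^2\le(\epsilon+o(1))L,\qquad\Pi_t'=\sum_iB_iY_i(V)B_i, \tag{27}
$$

where $V=e^{-it\hat p^2/2}Ee^{it\hat p^2/2}$ satisfies

$$
V^j|m\rangle=e^{-i\pi\tau(2jm+j^2)}|m+j\rangle,\qquad EV=e^{2\pi i\tau}VE. \tag{28}
$$

### 5.2 The criterion for relaxation

Let $C_x'$ be the restriction of $\Pi_t'$ to $I+x$. By (27),

$$
\overline{\|C_x-C_x'\|_2^2}\le|I|(\epsilon+o(1)).
$$

With $\hat Y_i(j)$ the Fourier coefficients of $Y_i$, the kernel of $C'_x$ is

$$
C_x'(y_1,y_2)=\sum_{i,j}\hat Y_i(j)\,e^{i\kappa_j(x+y_1)}\,\frac1L\sum_{m:\;k_m,k_{m+j}\in J_i}e^{-i\pi\tau(2jm+j^2)}e^{ik_m(y_1-y_2)}. \tag{29}
$$

Only finitely many $j$ occur, independently of $L$.

Suppose first that (4) holds. For $j\ne0$, the geometric sum over $m$ is at most $1/(2|j\tau-(y_1-y_2)/L|_{\mathbb T})=o(L)$. The terms with $j=0$ are Riemann sums, whose limit is within $\sqrt{|I|\epsilon}$ of $C_{\rm GGE}$ in Hilbert-Schmidt norm. Since $\epsilon$ is arbitrary, $\overline{\|\Delta_x\|_2^2}\to0$.

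To pass to the trace norm, let $T$ be a finite-rank projector on $L^2(I)$. Then $\overline{\|T\Delta_xT\|_1}\to0$. Every positive trace-class operator $O$ obeys

$$
\|O-TOT\|_1\le2\big[\operatorname{tr}O\cdot\operatorname{tr}(1-T)O\big]^{1/2}.
$$

Since $\overline{\operatorname{tr}C_x}=n|I|=\operatorname{tr}C_{\rm GGE}$, we have $\overline{\operatorname{tr}(1-T)C_x}\to\operatorname{tr}(1-T)C_{\rm GGE}$. The choice of $T$ makes this arbitrarily small. The Cauchy-Schwarz inequality and (9) now give $\overline D\to0$.

Suppose instead that (4) fails. Along a subsequence, $L(q\tau-p)\to\sigma$ for a fixed $q\ge1$, integers $p$ and a finite $\sigma$. The terms $j=q$ of (29) are then Riemann sums as well. Letting $\epsilon\to0$, the $q$-th Fourier coefficient in $x$ of $C_x$ converges in Hilbert-Schmidt norm, up to a phase, to the kernel

$$
\Theta(y_1-y_2)=\int\frac{dk}{2\pi}\,e^{ik(y_1-y_2-\sigma)}\int_{\Omega_k}e^{-2\pi iq\xi}\,d\xi .
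$$

The inner integral has modulus $|\sin\pi qu(k)|/\pi q$. This is not identically zero, because $u$ is continuous and nonconstant. Thus $\Theta$ is a nonzero entire function, and some $g\in L^2(I)$ has $\langle g,\Theta g\rangle\ne0$. By (9), $\overline D$ stays bounded away from zero along the subsequence.

## 6. Entanglement entropies of a subsystem

We keep the general trap of Sec. 5. Let $A$ be an arc of length $bL$ with $0<b<1$, and let $Q_A$ be multiplication by its indicator. The Rényi entropies of order $\alpha>0$ are [19]

$$
S_A^{(\alpha)}=\operatorname{tr}e_\alpha(\Pi_tQ_A\Pi_t),\qquad e_\alpha(z)=\frac{\ln[z^\alpha+(1-z)^\alpha]}{1-\alpha},
$$

with the usual limit at $\alpha=1$.

### 6.1 The extensive part

The relation $EV=e^{2\pi i\tau}VE$ defines the rotation algebra [20]. It has the normalized trace $\mathfrak t_\tau(V^jE^h)=\delta_{j0}\delta_{h0}$, under which both unitaries are uniformly distributed on the circle.

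In the associated von Neumann algebra, let $P$ and $Q$ be the spectral projectors of $V$ and $E$ on arcs of normalized lengths $u$ and $b$. Define

$$
s_\alpha(\tau;u,b)=\mathfrak t_\tau\big[e_\alpha(PQP)\big]. \tag{30}
$$

The positions of the arcs do not matter, since multiplying $V$ or $E$ by a phase preserves the trace.

Concretely, one may take $V$ to be the shift on $\ell^2(\mathbb Z)$ and $E=\operatorname{diag}(e^{2\pi i(m\tau+\vartheta)})$. Then $\mathfrak t_\tau$ is the diagonal element at $m=0$, averaged over $\vartheta$. The projector $P$ is a lattice Fermi sea of filling $u$, and $Q$ selects the sites with $m\tau+\vartheta\in[0,b)$ modulo one. This is a quasiperiodic version of the comb entanglement of [21].

We will show that, **whenever (4) holds,**

$$
S_A^{(\alpha)}(t)=L\int\frac{dk}{2\pi}\,s_\alpha\big(\tau;u(k),b\big)+o(L). \tag{31}
$$

More generally, for every continuous $\psi$ on $[0,1]$ with $\psi(0)=0$,

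$$
\frac1L\operatorname{tr}\psi(\Pi_tQ_A\Pi_t)-\int\frac{dk}{2\pi}\,\mathfrak t_\tau\big[\psi(PQP)\big]\to0, \tag{32}
$$

where $P$ has length $u(k)$. Each of the two terms is bounded by $n\sup|\psi|$. By the Weierstrass theorem it suffices to treat $\psi(z)=z^r$ with integer $r\ge1$. We do this in four steps.

(i) Replace the $2r$ factors $\Pi_t$ by $\Pi_t'$, one at a time. All factors have operator norm at most one, and one of the other factors always has Hilbert-Schmidt norm $O(\sqrt L)$. By (27), the trace changes by $O(\sqrt\epsilon L)$.

(ii) Replace $Q_A$ by a Fejér mean $Z(E)$ of the indicator, with $0\le Z\le1$ and squared $L^2$ error at most $\epsilon$. For $B=\sum_iB_i$ we have $\|(Q_A-Z(E))B\|_2^2\le\epsilon\operatorname{tr}B$. Since $\Pi'_t=B\Pi'_t$, this costs another $O(\sqrt\epsilon L)$.

(iii) The commutators of $B_i$ with $E$ and $V$ have trace norm at most two. At fixed $\epsilon$, the trace is therefore

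$$
\sum_i\operatorname{tr}\big[B_i\big(Y_i(V)Z(E)Y_i(V)\big)^r\big]+O(1).
$$

Use (28) to reduce each power to a finite combination of monomials $V^jE^h$. The trace of $B_iV^jE^h$ vanishes unless $h=-j$. For $h=-j\ne0$ it is a geometric sum, bounded by $1/(2|j\tau|_{\mathbb T})=o(L)$. Only the constant monomial survives, and we obtain

$$
L\sum_i\frac{|J_i|}{2\pi}\,\mathfrak t_\tau\big[\big(Y_i(V)Z(E)Y_i(V)\big)^r\big]+o(L).
$$

(iv) Inside $\mathfrak t_\tau$, replace $Y_i(V)$ and $Z(E)$ by the corresponding projectors. Since $V$ and $E$ are uniformly distributed, this costs $O(\sqrt\epsilon L)$, uniformly in $\tau$.

Letting $L\to\infty$ and then $\epsilon\to0$ proves (32), and hence (31).

The traces in step (iii) are trigonometric polynomials in $\tau$, and all approximations are uniform in $\tau$. The integral in (31) is therefore continuous in $\tau$, with period one. At $\tau=0$ the projectors commute, so $PQP$ is a projector and $s_\alpha=0$. We conclude that

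$$
S_A^{(\alpha)}(t)=o(N)\qquad\text{for }L\ll t\ll L^2 .
$$

This contradicts the value $Ne_\alpha(b)$ given in [5] for the same window. That value was obtained by taking the limit of each entry of an $N\times N$ overlap matrix. Such a limit does not control the spectrum when $N$ grows.

### 6.2 Particle fluctuations and limiting cases

The Fourier coefficients of $Q$ satisfy $|\hat Q_h|^2=\sin^2(\pi hb)/(\pi h)^2$ and $\sum_h|\hat Q_h|^2=b$. The operator $E^hPE^{-h}$ projects on the arc of $P$ rotated by $h\tau$. The two arcs overlap in a length

$$
\gamma_u(h\tau)=u-\min\big(|h\tau|_{\mathbb T},\,u,\,1-u\big).
$$

Hence $\mathfrak t_\tau(PQP)=ub$ and $\mathfrak t_\tau(PQPQ)=\sum_h|\hat Q_h|^2\gamma_u(h\tau)$. Taking $\psi(z)=z(1-z)$ in (32), the variance of the particle number in $A$ is $L\int\mathcal V\,dk/2\pi+o(L)$, where

$$
\mathcal V(\tau;u,b)=\frac2{\pi^2}\sum_{h\ge1}\frac{\sin^2(\pi hb)}{h^2}\,\min\big(|h\tau|_{\mathbb T},\,u,\,1-u\big). \tag{33}
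$$

Since $e_\alpha(z)\ge z(1-z)$, we have $s_\alpha\ge\mathcal V>0$ for $0<u<1$ and every noninteger $\tau$. Extensive entanglement thus appears precisely on the scale $t\sim L^2$.

As $\tau\to0^+$, the terms with $h\le\min(u,1-u)/\tau$ dominate (33), giving $\mathcal V\simeq\pi^{-2}\tau\ln(1/\tau)$. For $\alpha>1$, $e_\alpha(z)$ is comparable to $z(1-z)$, so $s_\alpha$ is also of order $\tau\ln(1/\tau)$.

Finally, the spectral distribution of $PQP$ on the range of $P$ has mean $b$ and variance

$$
\frac1u\sum_{h\ne0}|\hat Q_h|^2\gamma_u(h\tau). \tag{34}
$$

Let $\tau$ be irrational. Then (34) is strictly positive, because $h\tau$ is dense modulo one along every arithmetic progression. It tends to zero as $u\to0$, by dominated convergence.

By strict concavity, $s_1<u\,e_1(b)$, while $s_\alpha/u\to e_\alpha(b)$ as $u\to0$. At such times the formula of [5] is a strict upper bound on the von Neumann entropy per particle, and it is recovered in the dilute limit $a\to0$. Exchanging $P$ and $Q$ gives $s_\alpha/b\to e_\alpha(u)$ as $b\to0$. So (31) reproduces the GGE entropy density for short arcs.

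## 7. Summary and discussion

For impenetrable bosons released onto a ring we have proved the following.

- For a harmonic trap, the position-averaged distance from the GGE is of order $R(t)^{-3/2}$ at every time. It follows the $t^{-3/2}$ law up to $t\sim L^{3/2}$ and is never smaller than order $N^{-3/4}$.
- For the same trap, the local state is given by (23), uniformly in position and time.
- For every single-well trap, condition (4) is necessary and sufficient for convergence to the GGE in the position average.
- Under (4), the extensive part of every Rényi entropy is given by (31). It vanishes in the window $L\ll t\ll L^2$, so local equilibrium is reached long before a macroscopic arc becomes extensively entangled.

All results concern infinite repulsion, and the rate (2) is proved only for the harmonic trap. We do not know whether the term $N^{-2/3}$ in (3) is optimal. The gap between it and the lower bound $N^{-3/4}$ is the analogue of the gap between the Sierpiński and Hardy exponents in the circle problem [14].

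## Appendix. Estimates for Laguerre functions

The power series of the Laguerre polynomial gives

$$
F_M^1(r)=e^{-r^2/8N}\sum_{i\ge0}\frac{M(M-1)\cdots(M-i)}{N^{i+1}}\,\frac{(-r^2/4)^i}{i!\,(i+1)!}.
$$

Without the exponential and the first fraction, this is the series of $f$. Termwise comparison proves (14).

The Hilb-type formula [22, Theorem 8.22.4] states that, uniformly for bounded $z>0$,

$$
e^{-z/2}z^{1/2}L^{(1)}_{N-1}(z)=N^{1/2}J_1(2\sqrt{Nz})+O(N^{-1/4}).
$$

Hence $F_N^1(r)=f(r)+O(N^{-3/4}/r)$ for $r\lesssim\sqrt N$. The large-argument expansion of $J_1$ then gives (15).

For (16), fix $\beta\ge0$, put $\Lambda=4m+2\beta+2$, and let

$$
\mathcal L_m^\beta(z)=\Big(\frac{m!}{\Gamma(m+\beta+1)}\Big)^{1/2}z^{\beta/2}e^{-z/2}L_m^{(\beta)}(z).
$$

The standard uniform estimates [23] are

$$
|\mathcal L_m^\beta(z)|\lesssim
\begin{cases}
(\Lambda z)^{\beta/2},&0\le z\le1/\Lambda,\\
(\Lambda z)^{-1/4},&1/\Lambda\le z\le\Lambda/2,\\
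\Lambda^{-1/4}\big(\Lambda^{1/3}+|\Lambda-z|\big)^{-1/4},&\Lambda/2\le z\le3\Lambda/2,\\
e^{-cz},&z\ge3\Lambda/2.
\end{cases}
$$

For $m=M-1$ we have $\Lambda z\simeq r^2$ and $|F_M^\beta(r)|\lesssim r^{-\beta}|\mathcal L_{M-1}^\beta(z)|$. Thus $|F_M^\beta(r)|\lesssim(1+r)^{-\beta-1/2}+N^{-\beta-1/3}$ for all $r$, and $|F_M^\beta(r)|\lesssim e^{-cr}$ for $r\ge5N$. Applying these bounds for $\beta=1,2,3$ in the identity

$$
\partial_rF_M^\beta=-\frac r{4N}F_M^\beta-\frac r2F_{M-1}^{\beta+1}
$$

proves (16).

## References

[1] T. Kinoshita, T. Wenger and D. S. Weiss, Nature **440**, 900 (2006).

[2] M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).

[3] J.-S. Caux and R. M. Konik, Phys. Rev. Lett. **109**, 175301 (2012).

[4] M. Collura, S. Sotiriadis and P. Calabrese, Phys. Rev. Lett. **110**, 245301 (2013).

[5] M. Collura, S. Sotiriadis and P. Calabrese, *Quench dynamics of a Tonks-Girardeau gas released from a harmonic trap*, arXiv:1306.5604.

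[6] O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).

[7] F. Ares, S. Scopa and S. Wald, arXiv:2204.01664.

[8] M. Gluza, J. Eisert and T. Farrelly, arXiv:1809.08268; see also C. Murthy and M. Srednicki, arXiv:1809.03681.

[9] H. Tasaki, *Macroscopic irreversibility in quantum systems: free expansion in a fermion chain*, arXiv:2401.15263.

[10] I. Sh. Averbukh and N. F. Perelman, Phys. Lett. A **139**, 449 (1989); M. V. Berry and S. Klein, J. Mod. Opt. **43**, 2139 (1996).

[11] P. T. Grochowski, T. Karpiuk, M. Brewczyk and K. Rzążewski, arXiv:1811.05867; M. Łebek, P. T. Grochowski and K. Rzążewski, arXiv:2011.04582.

[12] X.-H. Yu, Z. Gong and J. I. Cirac, arXiv:2209.08871.

[13] J. Marklof, Duke Math. J. **97**, 127 (1999).

[14] E. Krätzel, *Lattice Points* (Kluwer, 1988).

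[15] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[16] L. Bittel, A. A. Mele, J. Eisert and L. Leone, arXiv:2409.17953.

[17] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969).

[18] S. Fournais, M. Lewin and J. P. Solovej, arXiv:1510.01124.

[19] P. Calabrese, M. Mintchev and E. Vicari, Phys. Rev. Lett. **107**, 020601 (2011).

[20] M. A. Rieffel, Pacific J. Math. **93**, 415 (1981).

[21] J. P. Keating, F. Mezzadri and M. Novaes, arXiv:quant-ph/0604016.

[22] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[23] R. Askey and S. Wainger, Amer. J. Math. **87**, 695 (1965); S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton University Press, 1993), Lemma 1.5.3.
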